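# Euclideanized Signals with Guaranteed Accuracy for Any Number of Bins and Any Background Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The `swordfish` method of Edwards and Weniger forecasts which signals a counting experiment can distinguish by mapping them to vectors whose distances approximate the profile likelihood ratio. Its quoted accuracy of 20% rests on numerical tests. We show that its error is unbounded, already for two bins with a 10% background uncertainty, and we replace it by two constructions with proven accuracy. The first is a Euclidean embedding for any number of bins and any background covariance. For a fractional background uncertainty $\epsilon$ and significances up to $Z$, the systematics contribute an error of at most $0.183\,\epsilon Z$ at first order, while no embedding can guarantee less than $0.096\,\epsilon Z$. For large $\epsilon Z$ the optimal error factor grows as $(\epsilon Z)^{1/6}$. The second construction is meant for parameter scans and requires no fit per pair of signals. With 10% systematics it is accurate to 5% up to $5\sigma$, however few events are expected.

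## I. Introduction

Deciding which models of new physics an experiment can tell apart requires comparing a very large number of signal pairs. In principle, each comparison is a profile likelihood fit to Asimov data [1]. Edwards and Weniger [2], building on Ref. [3], proposed to avoid these fits by mapping each signal to a *Euclideanized signal*, so that distances give significances. From tests on random models they concluded that the significances are correct to within 20%. The same map and accuracy figure underlie later benchmark-free forecasts [4, 5]. We know of no proof of this figure and of no later map with a guarantee.

Without profiling, the problem is well understood. Square roots of probabilities embed any statistical model in Hilbert space, and related embeddings are known for other information distances [6]. Quinn *et al.* [7] remove the saturation of this embedding by taking a zero-data limit, and Teoh *et al.* [8] embed exponential families exactly. Both obtain Minkowski rather than Euclidean spaces. The geometry of profiling has been described locally in Ref. [9]. None of these works bounds the error of a Euclidean representation of the profile likelihood ratio at finite significance.

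We provide such bounds, together with lower bounds of the same order. Our embedding takes the square root of the likelihood of an auxiliary experiment with rescaled exposure, an idea related to the limit used in Ref. [7]. Our fast method uses the mixed coordinates of exponential families [10], which make nuisance parameters orthogonal in the sense of Cox and Reid [11]. These tools are classical. The constructions built from them, and error bounds that hold uniformly in the number of bins, are our contribution.

Sec. II defines the model and states the results. Sec. III applies them to two types of dark matter search, and Sec. IV concludes. All proofs are in the appendices. Every number quoted for our methods is the value of a closed formula; no simulations were run.

## II. Structure of the method

### A. Model definition

We use the model of Ref. [2], with $n$ bins, exposure $E$, background $B$ and background covariance $K$. Products, roots, logarithms and inequalities of vectors are taken bin by bin. The background counts are $b=EB$, with $b_i\ge b_0>0$. A signal $S\ge0$ is represented by its expected counts $\lambda=E(S+B)\ge b$.

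Write $E_iK_{ij}E_j=(LL^T)_{ij}$, where $L$ is $n\times r$ and has rank $r$. Let $\epsilon$ bound the fractional uncertainty in each bin, $\sqrt{K_{ii}}\le\epsilon B_i$. Then for all vectors $h$ and $f$,

$$|(Lh)_i|\le\epsilon b_i|h|,\qquad |L^Tf|\le\epsilon\sum_ib_i|f_i|. \tag{1}$$

Nothing else is assumed about the correlations.

The profile log-likelihood ratio for hypothesis $\mu$ and Asimov data $\lambda$ is

$$T(\lambda,\mu)=\min_h\left\{\mathrm{Dev}(\lambda,\mu+Lh)+|h|^2\right\}, \tag{2}$$

where the Poisson deviance is

$$\mathrm{Dev}(\lambda,\nu)=2\sum_i\Big(\nu_i-\lambda_i+\lambda_i\ln\frac{\lambda_i}{\nu_i}\Big)=\sum_i\int_0^1\frac{2\tau(\nu_i-\lambda_i)^2\,d\tau}{\lambda_i+\tau(\nu_i-\lambda_i)}. \tag{3}$$

This is the TS of Ref. [2]. Asimov exclusion limits follow from $T(b,\lambda)$, the discovery reach from $T(\lambda,b)$, and confidence contours from general pairs. We also use its square-root counterpart,

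$$H(\lambda,\mu)=\min_h\left\{4\big|\sqrt\lambda-\sqrt{\mu+Lh}\big|^2+|h|^2\right\}. \tag{4}$$

All minima are over nonnegative counts. Both $T$ and $H$ are convex in $\mu$ and vanish at $\mu=\lambda$.

### B. Overview

Fix the largest significance of interest, $Z$, and write

$$\kappa=\epsilon Z,\qquad [A]=\min(A,Z^2).$$

We call a map $x$ into Euclidean or Hilbert space **$\Gamma$-accurate** if, for all pairs of signals,

$$\Gamma^{-2}\,[T(\lambda,\mu)]\le\big[\,|x(\lambda)-x(\mu)|^2\,\big]\le\Gamma^2\,[T(\lambda,\mu)]. \tag{5}$$

Significances below $Z$ are then reproduced within a factor $\Gamma$, and distant signals stay distant. An accuracy of 20% corresponds to $\Gamma\approx1.2$.

Result 1 shows that the original map has no finite $\Gamma$ valid for all experiments. Result 2 gives a map that does, and Result 3 shows that this map is nearly optimal. Result 4 gives the fast method.

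### C. Limitations of the original map

At unit exposure, the map of Ref. [2] is

$$x_i=(D^{-1/2}S)_i\left(1+\frac{0.1\,S_i}{0.1\,S_i+B_i+K_{ii}}\right),\qquad D=K+\mathrm{diag}(S+B). \tag{6}$$

Consider the *normalization experiment*, in which every bin has the same background $\bar b$ and $L=\epsilon\bar b\,(1,\dots,1)^T$.

**Result 1.**

*(a) Take $n=2$ and $\epsilon=0.1$. The signals $S=\bar b(1,0)$ and $S'=\bar b(1.1,0.1)$ have $T\le1$ in either order. Eq. (6) puts them at distance at least $0.018\sqrt{\bar b}$ for large $\bar b$, and at distance above $5.7$ for $\bar b=10^5$.*

*(b) Fix $n$, $\epsilon>0$, $Z$ and $\Gamma$. If the normalization experiment has a $\Gamma$-accurate map into $\mathbb R^{n_x}$ for arbitrarily large $\bar b$, then $n_x\ge\frac32(n-1)$.*

The failure occurs when systematics dominate some directions and shot noise dominates others. The matrix $D^{-1/2}$ then changes with the signal, and this change multiplies a long vector. By part (b), for $n\ge4$ no other choice of prefactor, and indeed no map with one coordinate per bin, can repair it.

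### D. The universal Euclideanized signal

Choose $t>0$ and thresholds $a_i>0$. For real $m$, define the planar curve

$$\gamma_i(m)=(p_i,q_i)=\begin{cases}(\sqrt m,\;0),&m\ge a_i,\\[4pt] \left(\dfrac{a_i+m}{2\sqrt{a_i}},\;\dfrac{a_i-m}{2\sqrt{a_i}}\right),&m<a_i.\end{cases} \tag{7}$$

It is continuous and satisfies $p_i^2-q_i^2=m$. For a real vector $\lambda$, the auxiliary experiment has two steps.

1. Draw a standard normal vector $G\in\mathbb R^r$, and set $m=\lambda+\xi$ with $\xi=LG/\sqrt t$.
2. Draw independent counts $N_i^+\sim\mathrm{Pois}\big(tp_i(m_i)^2\big)$ and $N_i^-\sim\mathrm{Pois}\big(tq_i(m_i)^2\big)$.

This is the original experiment with all information scaled by $t$. The counts $N^-$ keep it well defined when the background fluctuates below zero. With $P_\lambda$ the marginal distribution of $(N^+,N^-)$, we define

$$X(\lambda)=\frac2{\sqrt t}\sqrt{P_\lambda}\;\in\ell^2(\mathbb N^{2n}). \tag{8}$$

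For $0<\kappa\le\frac12$, the error bounds involve

$$k=\frac{\kappa}{1-\kappa/2},\qquad s^2=\frac{\kappa}{4+4\kappa},\qquad \psi=\frac{k^2}{8s^2},$$

$$\theta=1-\frac{\kappa}{\sqrt{27(1-\kappa)}}-\frac{\kappa^2}{8(1-\kappa)}-11s^8,$$

$$c_+=(1+s^2+16s^4)\Big(1+\frac{4s^2}{27}\Big),\qquad c_-=\frac{1-e^{-\psi\theta}}{\psi}. \tag{9}$$

We also need

$$\omega(y)=\frac12+\frac{y-1-\ln y}{(y-1)^2},\qquad y_0=1+\frac{Z}{2\sqrt{(1-\kappa)b_0}}.$$

**Result 2.** *The following hold for every number of bins, every exposure and every covariance.*

*(a) Let $0<\kappa\le\frac12$, $t=k^2/(s^2Z^2)$ and $a=(1-\kappa/2)\,b/4$. Then*

$$|X(\lambda)-X(\mu)|^2\ge c_-[H]\ \text{ for all pairs},\qquad |X(\lambda)-X(\mu)|^2\le c_+H\ \text{ if }H\le Z^2. \tag{10}$$

*The map $(c_+c_-)^{-1/4}X$ is $\Gamma$-accurate with $\Gamma=\Gamma_{\rm sys}\Gamma_{\rm Pois}$, where*

$$\Gamma_{\rm sys}=(c_+/c_-)^{1/4},\qquad \Gamma_{\rm Pois}^2=\max\{\omega(1/y_0),\,1/\omega(y_0)\}.$$

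*(b) Let $\kappa>0$ be arbitrary and $b_0\ge4Z^2$. With $t=\kappa^{2/3}/Z^2$ and $a=\kappa^{2/3}b$, a multiple of $X$ is $\Gamma$-accurate with $\Gamma^4=40(1+\kappa^{2/3})$.*

Some values of the bound in part (a) are:

| $\kappa=\epsilon Z$ | 0.1 | 0.3 | 0.5 |
|---|---|---|---|
| $\Gamma_{\rm sys}\le$ | 1.022 | 1.085 | 1.182 |

For example, 10% systematics, $Z=3$ and at least 100 background counts per bin give $\Gamma<1.12$. To first order,

$$\ln\Gamma\simeq\frac14\Big(\frac{29}{54}+\frac1{\sqrt{27}}\Big)\kappa+\frac{Z}{12\sqrt{b_0}}. \tag{11}$$

The coefficient of $\kappa$ is just below $0.183$.

The Johnson–Lindenstrauss lemma [12] maps any $\mathcal N$ points of a Hilbert space into $O(\beta^{-2}\ln\mathcal N)$ dimensions while changing distances by at most a factor $1+\beta$, for $0<\beta<1$. A scan of $\mathcal N$ signals therefore needs only this many coordinates. We do not have an efficient way to compute them in general. For practical scans we recommend the method of Sec. II F.

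### E. Optimality

Let $\Gamma_*$ be the infimum of the values of $\Gamma$ that can be attained in all experiments with given $\epsilon$, $Z$ and $b_0$.

**Result 3.**

$$\Gamma_*^4\ge\max_{0\le\tau\le1}\left(\tau^2+\frac{1-\tau^2}{1+\kappa\tau}\right)^{-1}. \tag{12}$$

*In addition, $\ln\Gamma_*\ge Z/(12\sqrt{b_0})$ to first order in $Z/\sqrt{b_0}$, and $\Gamma_*\to\infty$ as $b_0\to0$.*

Taking $\tau=1/\sqrt3$ gives $\ln\Gamma_*\ge\kappa/(2\sqrt{27})+O(\kappa^2)$, with coefficient $0.096$. The systematics term in Eq. (11) is thus within a factor 1.9 of the best possible. The Poisson term has the best possible coefficient.

Taking $\tau=\kappa^{-1/3}$ and using Result 2(b), we find

$$\tfrac12\kappa^{2/3}\le\Gamma_*^4\le80\,\kappa^{2/3}\qquad(\kappa\ge1,\ b_0\ge4Z^2).$$

The lower bounds come only from the asymmetry $T(\lambda,\mu)\ne T(\mu,\lambda)$. In these regimes, and up to constants, this asymmetry therefore fixes the worst-case error.

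### F. Projected signals

We can go below these lower bounds by retaining the asymmetry in a cheap final step. Choose a positive reference vector $\lambda_0$, and *project* each signal:

$$\eta(\lambda)=\arg\min_\eta\left\{\mathrm{Dev}(\lambda+L\eta,\lambda_0)+|\eta|^2\right\},\qquad \nu(\lambda)=\lambda+L\eta(\lambda). \tag{13}$$

This is a strictly convex problem in $r$ variables. The varied quantity is the *first* argument of the deviance, unlike in Eq. (2). Two projected signals are compared without any profiling:

$$T_0(\lambda,\mu)=\mathrm{Dev}\big(\nu(\lambda),\nu(\mu)\big)+|\eta(\lambda)-\eta(\mu)|^2. \tag{14}$$

We say that $\lambda_0$ *serves* $\lambda$ at tolerance $\delta$ if $|L\eta(\lambda)|_i\le\delta b_i$ in every bin.

**Result 4.** *Let $\kappa+\delta<1$, and let $\lambda_0$ serve $\lambda$ at tolerance $\delta$. Then for every signal $\mu$, any number of bins and any $b_0>0$,*

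$$\Big(1-g\delta-\frac{g^2\kappa^2}4\Big)[T_0]\le[T]\le(1+g\delta)[T_0],\qquad g=\frac{2}{1-\delta+\sqrt{(1-\delta)^2-\kappa^2}}. \tag{15}$$

The error is now of second order in $\kappa$, and there is no Poisson term. For $\delta=0.02$:

| $\epsilon$ | $Z$ | guaranteed range of $\sqrt{[T]/[T_0]}$ |
|---|---|---|
| 10% | 3 | 0.976 to 1.011 |
| 10% | 5 | 0.950 to 1.011 |

**Neighbor searches.** The vector $x_0=(2\sqrt\nu,\eta)\in\mathbb R^{n+r}$ obeys $|x_0(\lambda)-x_0(\mu)|^2\le2T_0$ by Eq. (A1). A Euclidean search with radius $\sqrt2Z$ therefore finds every $\mu$ with $T_0\le Z^2$. Each candidate is then evaluated with Eq. (14) in $O(n+r)$ operations.

**Number of references.** Go through the scan, and make a signal a new reference whenever no existing reference serves it. With $M$ references, the scan costs $\mathcal NM$ projections.

Suppose all signals obey $\lambda\le\rho b$, and put $b_{\rm tot}=\sum_ib_i$. Let $\chi$ be the largest ratio of the maximal to the root-mean-square fractional background shift,

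$$\chi=\max_{\eta\ne0}\frac{\max_i|L\eta|_i/b_i}{\|\eta\|_*},\qquad \|\eta\|_*^2=\frac1{b_{\rm tot}}\sum_i\frac{(L\eta)_i^2}{b_i}.$$

Then

$$M\le\left(1+\min\{\epsilon^2b_{\rm tot},\ \chi(\rho+\delta)\}\,\frac{\ln\rho}{\delta}\right)^r. \tag{16}$$

The single reference $\lambda_0=\sqrt\rho\,b$ suffices if $\epsilon^2b_{\rm tot}\ln\rho\le2\delta$.

The bound (16) does not depend on $\mathcal N$, and it stays finite as the overall exposure grows. It is exponential in $r$, so the saving is assured mainly for few systematics or few events.

## III. Physics examples

### A. Direct detection

The Xenon-1T example of Ref. [2] has $b_{\rm tot}=0.37$ and an independent 10% uncertainty on each background component, so $\epsilon=0.1$ is admissible. Consider all signals with $\lambda\le10^4\,b$. Then

$$\tfrac12\epsilon^2b_{\rm tot}\ln\rho<0.02,$$

so one reference serves the whole scan. After one projection per signal, every pairwise significance up to $5\sigma$ is known to within 5%. This holds for any binning with positive backgrounds and any recoil spectra in this range.

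### B. ON-OFF searches

With a single uncertain background normalization, $r=\chi=1$. For a 10% uncertainty and signals up to 10% of the background ($\rho=1.1$), Eq. (16) gives $M\le6$ at $\delta=0.02$. For signals as large as the background ($\rho=2$), it gives $M\le71$. The 5% guarantee again holds up to $5\sigma$, at every exposure.

The CTA-like example of Ref. [2] assumes a 50% uncertainty, so $\kappa\ge1$ for $Z\ge2$. This is outside the range of Result 4. Our only guarantee there is Result 2(b), provided the bins are sufficiently populated.

## IV. Conclusions

We have replaced the empirical accuracy estimate for Euclideanized signals by proven bounds.

- *Original map.* Its error is unbounded. For four or more bins, so is that of any map with one coordinate per bin.
- *Universal embedding.* Eq. (8) has an error bound that is independent of the number of bins and of the correlation structure.
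- *Optimality.* The dependence on the background uncertainty is optimal within a factor 1.9 for small $\epsilon Z$, and has the optimal exponent for large $\epsilon Z$.
- *Projected signals.* Eq. (14) avoids pairwise fits. It is accurate to 5% for 10% systematics up to $5\sigma$, including in the Poisson regime.

All bounds concern the Asimov profile likelihood ratio. Converting that ratio into a $p$-value at low counts is a separate problem; see Ref. [13] for recent work. Computing the universal embedding efficiently for covariances of high rank remains open.

## Appendix A: Definitions and derivations

Throughout, $\varphi$ is the standard normal density and

$$\ell=|X(\lambda)-X(\mu)|,\qquad \mathcal A=\sum\sqrt{P_\lambda P_\mu},\qquad \ell^2=\frac8t(1-\mathcal A).$$

### 1. Deviance and square roots

In a single bin,

$$\mathrm{Dev}(\lambda,\nu)=4(\sqrt\lambda-\sqrt\nu)^2\,\omega\big(\sqrt{\nu/\lambda}\big),\qquad \omega(y)=\frac12+\int_0^1\frac{\tau\,d\tau}{1+\tau(y-1)}. \tag{A1}$$

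Thus $\omega$ is decreasing, $\omega>\frac12$, and $\omega(y)=1-(y-1)/3+\dots$. In particular $H\le2T$. For $\kappa<1$ we claim that

$$\omega(y_0)[H]\le[T]\le\omega(1/y_0)[H]. \tag{A2}$$

For the left inequality, let $\nu=\mu+Lh$ attain the minimum in Eq. (2). If $\sqrt{\nu/\lambda}\le y_0$ in all bins, then $T\ge\omega(y_0)H$. Otherwise, since the deviance increases with $\nu$ above $\lambda$, one bin alone contributes at least $4b_0(y_0-1)^2\omega(y_0)\ge Z^2\omega(y_0)$.

The right inequality is trivial if $H>Z^2$. Otherwise the minimizer of Eq. (4) has $|h|\le Z$, so $\nu\ge(1-\kappa)b$. It also has $\sqrt\lambda\le\sqrt\nu+Z/2$. Hence $\sqrt{\nu/\lambda}\ge1/y_0$, and we insert this $h$ into Eq. (2).

Combining Eq. (A2) with Eq. (10) gives the accuracy statement of Result 2(a). We prove Eq. (10) in the next three subsections.

### 2. A coupling bound

Fix any $h\in\mathbb R^r$. We can generate $P_\mu$ by drawing $G$ with mean $-\sqrt t\,h$ and using intensities $\mu+Lh+LG/\sqrt t$. By the Cauchy–Schwarz inequality, $\mathcal A$ is at least the corresponding overlap of the joint distributions of $G$ and the counts.

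The geometric mean of the two Gaussian densities is $e^{-t|h|^2/8}\varphi(G+\sqrt t\,h/2)$. Two Poisson distributions with means $tp^2$ and $tp'^2$ have overlap $e^{-t(|p|-|p'|)^2/2}\ge e^{-t(p-p')^2/2}$. Jensen's inequality then gives $\mathcal A\ge e^{-tU/8}$, where

$$U=|h|^2+4\sum_i\mathbb E\,\Big|\gamma_i\big(\lambda_i-\tfrac12(Lh)_i+\xi_i\big)-\gamma_i\big(\mu_i+\tfrac12(Lh)_i+\xi_i\big)\Big|^2 .$$

Since $1-e^{-z}\le z/(1+z/2)$ for $z\ge0$,

$$\ell^2\le\frac{U}{1+tU/16}. \tag{A3}$$

Let $J_i=4|\gamma_i'|^2$. It equals $1/m$ above $a_i$ and $2/a_i$ below. If $m\,\mathbb EJ_i(m+\xi_i)\le A$ for all $m$ between $m_1$ and $m_2$, Minkowski's integral inequality gives

$$4\,\mathbb E|\gamma_i(m_1+\xi_i)-\gamma_i(m_2+\xi_i)|^2\le A\Big(\int_{m_1}^{m_2}\frac{dm}{\sqrt m}\Big)^2=4A(\sqrt{m_1}-\sqrt{m_2})^2. \tag{A4}$$

### 3. Upper bound in Eq. (10)

Put $b'=(1-\kappa/2)b=4a$ and $z_0=3/(4s)$. Each $\xi_i$ has standard deviation at most $sb_i'$. Since $s^2\le1/12$, we have $z_0^2\ge27/4$, and so

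$$z^3\varphi(z)\le0.24\qquad\text{for }z\ge z_0. \tag{A5}$$

**Mean information.** Take $m\ge b_i'$, and set $\alpha=a_i/m\le\frac14$ and $z=\xi_i/m$. The standard deviation of $z$ is at most $4\alpha s$. We have

$$mJ_i(m+\xi_i)=\frac1{\max(1+z,\alpha)}+\frac{\mathbf 1\{1+z<\alpha\}}{\alpha}.$$

The first term is at most $1-z+z^2-z^3+z^4/\alpha$. For $1+z\ge\alpha$ this follows from the geometric series with remainder. For smaller $z$ it holds because the polynomial grows as $z$ decreases. The mean of the first term is therefore at most $1+s^2+12s^4$.

By Eq. (A5) and the Gaussian tail bound $\varphi(z)/z$, the mean of the second term is at most $0.24(4\alpha)^4/(\alpha z_0^4)\le4s^4$. Hence Eq. (A4) holds for $m_1,m_2\ge b_i'$ with

$$A=1+s^2+16s^4.$$

**The distance.** Let $H\le Z^2$, and let $h$ attain the minimum in Eq. (4). Put $\nu=\mu+Lh$ and $R=4|\sqrt\lambda-\sqrt\nu|^2$. Since $H=R+|h|^2$,

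$$|h|R\le2H^{3/2}/\sqrt{27}. \tag{A6}$$

The intensities that enter $U$ are $\lambda-Lh/2$ and $\nu-Lh/2=\mu+Lh/2$. Both are at least $b'$. The common shift is at most $b'k|h|/(2Z)$ in magnitude, so it increases the squared integral in Eq. (A4) by a factor of at most $1+k|h|/(2Z)$. Therefore

$$U\le AH(1+c\sqrt H),\qquad c=\frac{k}{\sqrt{27}\,Z}.$$

The right side of Eq. (A3) increases with $U$, and $c\sqrt H\le4c^2/t+tH/16$. Thus

$$\ell^2\le AH\,\frac{1+c\sqrt H}{1+tH/16}\le AH\Big(1+\frac{4c^2}t\Big)=c_+H.$$

### 4. Lower bound in Eq. (10)

First let $H\le Z^2$, with $h$, $\nu$ and $R$ as above. Then $\nu\ge(1-\kappa)b>0$. Define

$$u=\sqrt{\nu/\lambda}-1,\qquad v=1-\sqrt{\lambda/\nu},\qquad u-v=uv=\frac{(\sqrt\nu-\sqrt\lambda)^2}{\sqrt{\lambda\nu}}.$$

Stationarity in $h$ gives $L^Tv=-h/2$. By Eq. (1),

$$e:=|L^T(uv)|\le\frac{\epsilon R}{4\sqrt{1-\kappa}},\qquad |L^Tu|\le\frac{|h|}2+e\le\frac{|h|}2+\frac{Z^2-|h|^2}{4Z}\le\frac Z2 .$$

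Here we used $\kappa^2\le1-\kappa$.

**Test function.** Let $\Phi=\prod_i(1+u_i)^{N_i^+-N_i^-}$. By Cauchy–Schwarz,

$$\mathcal A^2\le\mathbb E_\lambda\Phi\;\,\mathbb E_\mu\Phi^{-1}.$$

Given the intensities $m$, the means of $\Phi$ and $\Phi^{-1}$ are $\exp t\sum_i(m_iu_i+q_i^2u_iv_i)$ and $\exp t\sum_i(-m_iv_i+q_i^2u_iv_i)$. Completing the square in $G$ gives

$$\mathbb E_\lambda\Phi=e^{t(u\cdot\lambda+|L^Tu|^2/2)}F(\lambda+LL^Tu),\qquad \mathbb E_\mu\Phi^{-1}=e^{t(-v\cdot\mu+|L^Tv|^2/2)}F(\mu-LL^Tv),$$

where

$$F(m)=\mathbb E\exp\Big(t\sum_iu_iv_i\,q_i(m_i+\xi_i)^2\Big).$$

By Eq. (1), both arguments of $F$ are at least $b'$.

**Remainder.** For $m\ge b'$ we have $q_i^2\le b_i's^2(G_i-z_0)_+^2$, with correlated standard normal variables $G_i$. The weights in the exponent sum to

$$W=ts^2\sum_iu_iv_ib_i'\le ts^2H/2\le k^2/2<\tfrac12 .$$

By convexity of the exponential, whatever the correlations,

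$$F\le\mathbb E\,e^{W(G_1-z_0)_+^2}\le1+W\varphi(z_0)\int_0^\infty z^2e^{-z_0z}\,dz\le1+\frac{0.48\,W}{z_0^6}.$$

Hence $(8/t)\ln F\le11s^8H$. This step is what keeps the bound independent of the number of bins.

**Main term.** Direct substitution gives $4(v\cdot\mu-u\cdot\lambda)=R+2|h|^2$. Using Eq. (A6),

$$\begin{aligned}-\frac8t\ln\mathcal A&\ge R+2|h|^2-\frac{|h|^2}2-2\Big(\frac{|h|}2+e\Big)^2-11s^8H\\&=H-2|h|e-2e^2-11s^8H\;\ge\;\theta H.\end{aligned}$$

So $\ell^2\ge(8/t)(1-e^{-t\theta H/8})$. By concavity in $H$ and $tZ^2/8=\psi$, this is at least $c_-H$.

**Distant pairs.** If $H(\lambda,\mu)>Z^2$, continuity gives a point $\mu'$ on the segment from $\lambda$ to $\mu$ with $H(\lambda,\mu')=Z^2$. We use the test function of the pair $(\lambda,\mu')$.

The remainder bound needs only $\mu\ge b$. The main term can only increase, because $\mu-\mu'$ is a positive multiple of $\mu'-\lambda$, and

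$$v\cdot(\mu'-\lambda)\ge v\cdot\mu'-u\cdot\lambda>0.$$

Thus $\ell^2\ge c_-Z^2$. This completes the proof of Result 2(a).

### 5. Large uncertainties

In this subsection $s=\kappa^{2/3}$. Then $t=s/Z^2=\epsilon^2/s^2$, and $\xi_i$ has standard deviation at most $a_i=sb_i$.

**Upper bound.** For $m>0$, the two cases of Eq. (7) both give $mJ_i(m+\xi_i)\le2+2(-\xi_i)_+/a_i$. The mean of the right side is less than 3.

Let $h$ minimize Eq. (4), and put $\nu=\mu+Lh$. Apply Eq. (A3) to the pair $(\lambda,\nu)$ with zero shift, and to the pair $(\nu,\mu)$ with shift $h$. The triangle inequality gives

$$\ell^2\le(\sqrt{3R}+|h|)^2\le4H\le8T.$$

**Lower bound.** Put $m=(\lambda+\mu)/2+a$ and

$$u=(LL^T+\mathrm{diag}\,m)^{-1}(\mu-\lambda),\qquad Q=u\cdot(\mu-\lambda).$$

The statistic $Y=u\cdot(N^+-N^-)/t$ has means $u\cdot\lambda$ and $u\cdot\mu$ under the two distributions. Since $p_i^2+q_i^2$ exceeds the intensity by $2q_i^2$, and $\mathbb Eq_i^2\le a_i/2$, its two variances sum to at most $2Q/t$.

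Let $\bar Y$ be the midpoint of the two means. Applying Cauchy–Schwarz to

$$Q=\sum(\sqrt{P_\mu}-\sqrt{P_\lambda})(\sqrt{P_\mu}+\sqrt{P_\lambda})(Y-\bar Y)$$

gives $Q^2\le(t\ell^2/4)(4Q/t+Q^2)$. That is,

$$\ell^2\ge(1/Q+t/4)^{-1}.$$

It remains to compare $Q$ with $T$. We have

$$Q=\min_h\Big\{|h|^2+\sum_iw_i^2/m_i\Big\},\qquad w=\mu+Lh-\lambda.$$

Suppose $Q\le Z^2/(2+2s)$, and consider the minimizer. Then $|h|\le Z/\sqrt s$, so $|Lh|_i\le sb_i$. Also $|w_i|\le Z\sqrt{m_i}\le m_i/2$, because $b_0\ge4Z^2$. It follows that $m\le\lambda+m/4+3sb/2$, and hence $m\le2(1+s)\lambda$.

This in turn gives $|w_i|\le Z\sqrt{\lambda_i}\le\lambda_i/2$. By Eq. (3),

$$T\le|h|^2+2\sum_iw_i^2/\lambda_i\le4(1+s)Q.$$

So $Q\ge[T]/(4+4s)$, and this inequality is immediate when $Q>Z^2/(2+2s)$. We conclude that

$$\frac{[T]}{5(1+s)}\le\ell^2\le8T.$$

Rescaling $X$ proves Result 2(b).

### 6. Projected signals

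The objective in Eq. (13) is strictly convex and coercive, and its inward slope at zero counts is $-\infty$. Its minimizer therefore has $\nu>0$ and solves

$$L^T\ln(\nu/\lambda_0)+\eta=0.$$

By the implicit function theorem it depends continuously on the signal.

Let $(\nu,\eta)$ and $(\nu',\eta')$ be the projections of $\lambda$ and $\mu$. Put $d=L\eta$, $h=\eta'-\eta$ and $R=\mathrm{Dev}(\nu,\nu')$. Then

$$\nu=\lambda+d,\qquad \nu'=\mu+Lh+d,\qquad L^T\ln(\nu/\nu')=h,\qquad T_0=R+|h|^2 .$$

First assume $T_0\le Z^2$. The constant $g$ is the maximum of $(1-\tau^2)/(1-\delta-\kappa\tau)$ over $0\le\tau\le1$. Taking $\tau=|h|/\sqrt{T_0}$ gives

$$\frac{R}{1-\delta-\epsilon|h|}\le gT_0. \tag{A7}$$

**Upper bound.** Insert $h$ into Eq. (2). Both $\lambda$ and $\mu+Lh$ are at least $(1-\epsilon|h|)b$. Adding $d$ to both increases each denominator in Eq. (3) by a factor of at most $1+\delta/(1-\epsilon|h|)$. Hence

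$$T\le T_0+\frac{\delta R}{1-\epsilon|h|}\le(1+g\delta)T_0.$$

**Lower bound.** For every $u>-1$ and every $h'$,

$$\mathrm{Dev}(\lambda,m)\ge2\lambda\cdot\ln(1+u)-2u\cdot m,\qquad |h'|^2-2u\cdot Lh'\ge-|L^Tu|^2.$$

Therefore

$$T\ge2\lambda\cdot\ln(1+u)-2u\cdot\mu-|L^Tu|^2 .$$

Choose $u=\nu/\nu'-1$, and put $f=u-\ln(1+u)\ge0$. Then $L^Tu=h+L^Tf$, and the bound becomes

$$T\ge T_0+2d\cdot f-|L^Tf|^2. \tag{A8}$$

In each bin, $f=\int_{\nu'}^{\nu}(\nu-m)\,m^{-2}\,dm$, while the deviance is $2\int_{\nu'}^{\nu}(\nu-m)\,m^{-1}\,dm$. Both $\nu$ and $\nu'$ are at least $(1-\delta-\epsilon|h|)b$. So Eq. (A7) gives $\sum_ib_if_i\le gT_0/2$.

Inserting this and Eq. (1) into Eq. (A8) yields

$$T\ge T_0\,(1-g\delta-g^2\epsilon^2T_0/4).$$

If instead $T_0>Z^2$, choose $\mu'$ on the segment from $\lambda$ to $\mu$ with $T_0(\lambda,\mu')=Z^2$. Convexity gives $T(\lambda,\mu)\ge T(\lambda,\mu')$, and the upper bound in Eq. (15) is trivial. This proves Result 4.

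**Number of references.** Suppose $\lambda_0$ does not serve $\lambda$. Scale $\eta(\lambda)$ down to a vector $\tilde\eta$ for which $\tilde d=L\tilde\eta$ has $\max_i|\tilde d_i|/b_i=\delta$. The objective in Eq. (13) is still decreasing along this ray at $\tilde\eta$, so

$$-\tilde\eta\cdot L^T\ln\frac\lambda{\lambda_0}\ge|\tilde\eta|^2+\tilde d\cdot\ln\Big(1+\frac{\tilde d}\lambda\Big)\ge|\tilde\eta|^2+\frac{b_{\rm tot}\|\tilde\eta\|_*^2}{\rho+\delta}.$$

We also have $|\tilde\eta|\ge\delta/\epsilon$ and $\|\tilde\eta\|_*\ge\delta/\chi$.

Assign to each reference $\lambda$ the point $L^T\ln\big(\lambda/(\sqrt\rho\,b)\big)\in\mathbb R^r$. By the inequality above, Eq. (1) and Cauchy–Schwarz, these points have the following properties.

- In the Euclidean norm, they are at least $\delta/\epsilon$ apart and lie in a ball of radius $\frac12\epsilon b_{\rm tot}\ln\rho$.
- In the norm dual to $\|\cdot\|_*$, they are at least $b_{\rm tot}\delta/(\chi(\rho+\delta))$ apart and lie in a ball of radius $\frac12b_{\rm tot}\ln\rho$.

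Comparing volumes in each norm proves Eq. (16).

Finally, multiplying the stationarity condition by $\eta$ gives $|\eta|\le|L^T\ln(\lambda/\lambda_0)|$. For $\lambda_0=\sqrt\rho\,b$ this implies $|L\eta|_i\le\frac12\epsilon^2b_{\rm tot}\ln\rho\;b_i$, which is the single-reference criterion.

## Appendix B: Limits of approximation methods

### 1. The two-bin example

Since $S'-S=L$, the choice $h=\pm1$ fits the data exactly, and $T\le1$. With $\beta=\bar b/100$, inverting the $2\times2$ matrices gives

$$S^TD^{-1}S=\bar b\,\frac{\beta+1}{3\beta+2},\qquad S'^TD'^{-1}S'=\bar b\,\frac{\beta+1.352}{3.2\beta+2.31}.$$

The last factor in Eq. (6) lies between $1$ and $1+11/\bar b$. Therefore

$$|x-x'|\ge|x|-|x'|\ge\sqrt{\bar b}\,\big(3^{-1/2}-3.2^{-1/2}+o(1)\big).$$

For $\bar b=10^5$, we have $|x|>182.6$ and $|x'|<176.9$. This proves Result 1(a).

### 2. The high-count limit

In the normalization experiment, consider the signals

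$$\lambda(z,y)=\bar b(1+\epsilon z)\mathbf 1+\sqrt{\bar b}\,y,\qquad z\ge0,\ y\in\mathbb R_+^n.$$

Let $\Pi$ be the orthogonal projection that removes the direction $\mathbf 1=(1,\dots,1)$. As $\bar b\to\infty$,

$$T\big(\lambda(z,y),\lambda(z',y')\big)\to(z-z')^2+\frac{|\Pi(y-y')|^2}{1+\epsilon z}. \tag{B1}$$

To see this, write $h=z-z'+\alpha/(\epsilon\sqrt{\bar b})$ in Eq. (2). The objective is convex in $\alpha$. It converges locally uniformly to

$$(z-z')^2+\frac{|y'-y+\alpha\mathbf 1|^2}{1+\epsilon z},$$

which is coercive in $\alpha$. The minima therefore converge.

### 3. Bounds from asymmetry

Distances are symmetric, so Eq. (5) implies

$$\Gamma^4\ge\frac{[T(\lambda,\mu)]}{[T(\mu,\lambda)]}.$$

Take $n=2$, $\lambda=\lambda(0,0)$ and $\mu=\lambda(Z\tau,y)$ with $y=(Z\sqrt{2-2\tau^2},\,0)$. By Eq. (B1),

$$T(\lambda,\mu)\to Z^2,\qquad T(\mu,\lambda)\to Z^2\Big(\tau^2+\frac{1-\tau^2}{1+\kappa\tau}\Big).$$

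This proves Eq. (12).

Next take one bin with $K=0$, $\mu=b_0$ and $\lambda=y^2b_0$, where $y>1$ is chosen so that $T(\lambda,\mu)=Z^2$. Eq. (A1) gives

$$\Gamma^4\ge\omega(1/y)/\omega(y).$$

This equals $1+Z/(3\sqrt{b_0})+\dots$ for large $b_0$, and it diverges as $b_0\to0$. Result 3 follows.

### 4. Number of coordinates

The metric in Eq. (B1) is of Grushin type. Dimension bounds for such metrics are known [14], and we adapt the usual volume argument to Eq. (5).

For an integer $j$, take the $(j+1)^{n-1}$ signals with $z=0$ and $y\in2Z\{0,\dots,j\}^{n-1}\times\{0\}$. By Eq. (B1), distinct ones have limiting $T\ge2Z^2$. For large $\bar b$, their images are thus at least $Z/\Gamma$ apart.

Join $\lambda(0,0)$ to each of them by raising $z$ to $j^{2/3}$, changing $y$, and lowering $z$ again. Divide each path into finitely many steps with limiting $\sqrt T<Z/(2\Gamma)$. The limiting values of $\sqrt T$ along a path sum to at most

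$$2j^{2/3}+\frac{2Zj\sqrt n}{\sqrt{1+\epsilon j^{2/3}}}=O(j^{2/3}).$$

For large $\bar b$, Eq. (5) bounds the length of the image of each step by $\Gamma\sqrt T$. All the images then lie in a ball of radius $O(j^{2/3})$.

Comparing volumes gives $j^{n-1}=O(j^{2n_x/3})$, with constants independent of $j$. Letting $j\to\infty$ proves Result 1(b).
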